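\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Nevbir}{\operatorname{Nev}_{\mathrm{bir}}}
\newcommand{\NevEF}{\operatorname{Nev}_{\mathrm{EF}}}

\begin{document}

\title[Comparing two Nevanlinna constants]
{A short proof of the Ru--Vojta comparison of Nevanlinna constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the inequality of Ru and Vojta between the
birational and the Evertse--Ferretti Nevanlinna constants.  The required bases
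are written down directly, without Chow weights, filtrations, or Weil
functions.  The inequality needs the line sheaf to be big; this hypothesis is
missing from the original statement, which is false without it.  For arbitrary
line sheaves we prove the inequality with an explicit extra factor, and show
that the factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a complete variety of dimension $n\ge1$ over a field $k$, let
$\mathscr L$ be a line sheaf on $X$, and let $D$ be an effective
$\mathbb R$-Cartier divisor on $X$.  For a finite set $\mathcal B$ of nonzero
sections of a line sheaf, write $(\mathcal B)=\sum_{s\in\mathcal B}(s)$ for
the sum of their divisors.  A \textbf{model} of $X$ is a proper birational
morphism of varieties $\phi\colon Y\to X$.

Ru and Vojta \cite{RV1,RV2} attached two constants to the pair
$(\mathscr L,D)$.  The first one, $\Nevbir(\mathscr L,D)$, bounds the
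proximity of rational points to $D$ in terms of their height.

\begin{tha}[\cite{RV1}]
Suppose that $k$ is a number field, $X$ is projective, $D$ is an effective
Cartier divisor, and $h^0(\mathscr L^N)>1$ for some $N>0$.  Fix $\epsilon>0$
and a finite set $S$ of places of $k$ that includes the archimedean ones.  Then
\[
  m_S(x,D)\le\bigl(\Nevbir(\mathscr L,D)+\epsilon\bigr)h_{\mathscr L}(x)
\]
for all $x\in X(k)$ outside some proper Zariski-closed subset of $X$.
\end{tha}

Both constants are defined by asking that the inequality
\begin{equation}\label{growth}
  \phi^{*}(\mathcal B)\ge\mu N\phi^{*}D
\end{equation}
hold locally on a model.  Here $N$ is a positive integer and $\mu$ is a
positive real number.  The infimum of the empty set is $+\infty$.

\begin{definition}\label{def_bir}
Call a triple $(N,V,\mu)$ \textbf{admissible} if $V$ is a linear subspace of
$H^0(X,\mathscr L^N)$ with $\dim V>1$, and some model $\phi\colon Y\to X$ is
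covered by open sets on each of which \eqref{growth} holds for some basis
$\mathcal B$ of $V$.  The \textbf{birational Nevanlinna constant}
$\Nevbir(\mathscr L,D)$ is the infimum of $(\dim V)/\mu$ over the admissible
triples.
\end{definition}

\begin{definition}\label{def_ef}
Call a pair $(N,\mu)$ \textbf{admissible} if some model $\phi\colon Y\to X$ is
covered by open sets on each of which \eqref{growth} holds for some set
$\mathcal B$ of $n+1$ linearly independent global sections of $\mathscr L^N$
with no common zero on $X$.  The \textbf{Evertse--Ferretti Nevanlinna
constant} $\NevEF(\mathscr L,D)$ is the infimum of $(n+1)/\mu$ over the
admissible pairs.
\end{definition}

In the second definition, the span of $\mathcal B$ may change from one open
set to another.  This note gives a direct proof of the following comparison,
which is the main result of \cite{RV2}.

\begin{thm}
Let $X$ be a complete variety of positive dimension over a field, let $D$ be an
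effective $\mathbb R$-Cartier divisor on $X$, and let $\mathscr L$ be a big
line sheaf on $X$.  Then
\[
  \Nevbir(\mathscr L,D)\le\NevEF(\mathscr L,D)\;.
\]
\end{thm}

Thus, for big $\mathscr L$, Theorem A holds with $\NevEF$ in place of
$\Nevbir$.  As explained in \cite[\S\,4]{RV2}, this contains the qualitative
subspace theorem of Evertse and Ferretti \cite{EF2}.

In \cite{RV2} the comparison is asserted for geometrically integral varieties
over number fields, and for \emph{every} line sheaf.  In that generality it
is false.  If $X=\PP^1\times\PP^1$, $\mathscr L=\mathscr O(1,0)$, and $D$ is
the sum of the fibers over $0$ and $\infty$ of the first projection, then
$\Nevbir(\mathscr L,D)=2$ but $\NevEF(\mathscr L,D)=3/2$
(Remark \ref{counterexample}).  The argument in \cite{RV2} uses bigness
tacitly, and the applications given there concern ample sheaves.  The next
theorem covers all line sheaves, and is the sharp replacement for the
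original assertion.

\begin{theorem}\label{general}
Let $X$ be a geometrically integral complete variety of dimension $n\ge1$ over
an infinite field $k$, let $D$ be an effective $\mathbb R$-Cartier divisor on
$X$, and let $\mathscr L$ be a line sheaf with $\NevEF(\mathscr L,D)<\infty$.
Then the Iitaka dimension $\kappa$ of $\mathscr L$ satisfies $1\le\kappa\le n$,
and
\begin{equation}\label{general_ineq}
  \Nevbir(\mathscr L,D)
  \le\frac{(\kappa+1)(n-\kappa+1)}{n+1}\,\NevEF(\mathscr L,D)\;.
\end{equation}
\end{theorem}

The factor in \eqref{general_ineq} equals $1+\kappa(n-\kappa)/(n+1)$, so it is
$1$ exactly when $\mathscr L$ is big.  It cannot be lowered for any $k$, $n$,
and $\kappa$ (Proposition \ref{sharp}).

The task in the Main Theorem is to turn $n+1$ sections without common zero
into a basis of one fixed space of sections of high degree, vanishing to high
total order along their divisors.  Ru and Vojta pass to Weil functions and use
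a lower bound for Hilbert weights.  That bound rests on an estimate for Chow
weights, and on the comparison of Chow and Hilbert weights due to Evertse and
Ferretti \cite[Thm.~4.1]{EF1}.

Estimates of this kind have also been proved without Chow forms.  Corvaja and
Zannier \cite{CZ} used a filtration on complete intersections.  Ji, Yan, and Yu
\cite[\S\,3]{JYY}, following Cherry, Dethloff, and Tan, extended it to all
projective varieties; they control its graded pieces through a family of
auxiliary ideals, and obtain a basis much like the one in
Lemma \ref{basis} below.  Recently Ru and Wang
\cite[Lemma~2.1 and Remark~2.3]{RW} reproved and refined the bound for Hilbert
weights.  They form the initial ideal for each weight vector, divide its
standard monomials into finitely many families, and average the exponents in
each family.

We keep only the averaging of exponents, which is common to these arguments.
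It also occurs in the proof of \cite[Prop.~3.11]{RV2}, where an error term is
bounded by extending the monomials in $n+1$ coordinates to a basis.  Those
monomials fill only a fraction of the space.  Our observation is that their
multiples by finitely many fixed sections fill almost all of it, and so give
the main term as well.  To see this one compares a coherent sheaf with a free
sheaf of the same rank, a device familiar from proofs of asymptotic
Riemann--Roch.  The resulting basis depends on no weight vector.  We can
therefore work directly with the two definitions, keeping the same model and
the same open cover.

Section \ref{prelim} recalls the standard facts that we use, and
Section \ref{main} proves the Main Theorem.  The remaining two sections concern
the bigness hypothesis only: Section \ref{nonbig} proves
Theorem \ref{general}, and Section \ref{example} shows that it is sharp.

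\section{Divisors and coherent sheaves}\label{prelim}

This section fixes conventions and states the results quoted in the proof.

A \textbf{variety} is an integral separated scheme of finite type over $k$.
For $\mathbb R$-Cartier divisors, $D_1\ge D_2$ means that $D_1-D_2$ is a
nonnegative real combination of effective Cartier divisors.  This relation is
transitive.  It is preserved by sums, by positive multiples, and by pull-back
under dominant morphisms.

We use the following theorem of Serre \cite[nos.~66, 80, 81]{FAC}; see also
\cite[I~7.5, II~5.17, III~Ex.~5.2]{Hartshorne}.  Its assertions are unaffected
by extending the ground field.

\begin{theorem}[Serre]\label{serre}
Let $\mathscr F$ be a coherent sheaf on $\PP^r_k$.  For all large $m$, the
sheaf $\mathscr F(m)$ is generated by global sections, and
$h^0(\mathscr F(m))$ is given by a polynomial in $m$ of degree
$\dim\Supp\mathscr F$ (the zero polynomial if $\mathscr F=0$).
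\end{theorem}

Let $\mathscr M$ be a line sheaf on a complete variety $X$, and let
$s_0,\dots,s_r$ be global sections with no common zero.  They define a proper
morphism $f\colon X\to\PP^r$.  Hence $\mathscr F=f_{*}\mathscr O_X$ is coherent
\cite[3.2.1]{EGA}, and its support is $f(X)$.  The projection formula gives
\begin{equation}\label{projection}
  H^0(\PP^r,\mathscr F(m))=H^0(X,\mathscr M^m)\;,
\end{equation}
with the $i$th coordinate of $\PP^r$ acting as multiplication by $s_i$.

So, for large $m$, $h^0(\mathscr M^m)$ is a polynomial of degree $\dim f(X)$.
In particular, $\dim f(X)$ does not depend on the choice of the sections.  It
is the \textbf{Iitaka dimension} of $\mathscr M$, and also of $\mathscr L$ if
$\mathscr M=\mathscr L^N$ with $N>0$.  The sheaf $\mathscr L$ is \textbf{big}
when its Iitaka dimension is $\dim X$.  We need these notions only when some
positive power of $\mathscr L$ is generated by global sections, since otherwise
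$\NevEF(\mathscr L,D)=+\infty$.

\section{Comparison of the two constants}\label{main}

This section constructs the bases and deduces the Main Theorem.

\subsection{A basis of products}

\begin{lemma}\label{basis}
Let $\mathscr M$ be a line sheaf of Iitaka dimension $r\ge1$ on a complete
variety $X$, let $s_0,\dots,s_r\in H^0(X,\mathscr M)$ have no common zero, and
let $0<\theta<1$.  Then the $s_i$ are nonzero, and for every sufficiently large
$m$ there is a basis $\mathcal C$ of $H^0(X,\mathscr M^m)$ such that
\[
  (\mathcal C)\ge\theta\,\frac{m\,h^0(\mathscr M^m)}{r+1}\sum_{i=0}^r(s_i)\;.
\]
\end{lemma}

\begin{proof}
Let $f$ and $\mathscr F$ be as in Section \ref{prelim}.  Since $\dim f(X)=r$,
the map $f$ is surjective, so no $s_i$ is zero.

Fix $c\ge0$ such that $\mathscr F(c)$ is generated by global sections.  Choose
global sections $e_1,\dots,e_d$ of $\mathscr F(c)$ that form a basis of its
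stalk at the generic point of $\PP^r$.  They define a map
$\mathscr O(-c)^{\oplus d}\to\mathscr F$ which is an isomorphism at that point,
and is injective because its source is torsion free.  We obtain an exact
sequence
\[
  0\longrightarrow\mathscr O(-c)^{\oplus d}\longrightarrow\mathscr F
  \longrightarrow\mathscr T\longrightarrow0\;,\qquad\dim\Supp\mathscr T<r\;.
\]
Twist by $\mathscr O(m)$, where $m\ge c$, and take global sections.
By \eqref{projection}, the products
\begin{equation}\label{products}
  s_0^{a_0}\dotsm s_r^{a_r}e_j
  \qquad(a_0+\dots+a_r=m-c,\quad1\le j\le d)
\end{equation}
are linearly independent in $H^0(X,\mathscr M^m)$, and their number $p_m$ is at
least $h^0(\mathscr M^m)-h^0(\mathscr T(m))$.  By Theorem \ref{serre},
$h^0(\mathscr M^m)$ is eventually a polynomial of degree $r$, whereas
$h^0(\mathscr T(m))=O(m^{r-1})$.  Hence
\[
  (m-c)\,p_m\ge\theta\,m\,h^0(\mathscr M^m)\qquad\text{for all large $m$.}
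\]

Extend the products \eqref{products} in any way to a basis $\mathcal C$.  By
symmetry, each exponent $a_i$ has mean value $(m-c)/(r+1)$ over these products.
The divisors of the $e_j$ and of the added sections are effective, so
\[
  (\mathcal C)\ge\frac{(m-c)\,p_m}{r+1}\sum_{i=0}^r(s_i)\;.
\]
The last two inequalities give the lemma.
\end{proof}

\subsection{Proof of the Main Theorem}

We state the comparison in terms of the Iitaka dimension, so that it can be
used again in Section \ref{nonbig}.

\begin{proposition}\label{compare}
Let $X$ be a complete variety, $D$ an effective $\mathbb R$-Cartier divisor on
$X$, and $\mathscr L$ a line sheaf of Iitaka dimension $\kappa\ge1$.  Fix $N$
and $\mu$.  Suppose that a model $\phi\colon Y\to X$ is covered by open sets on
each of which \eqref{growth} holds for some set $\mathcal B$ of $\kappa+1$
global sections of $\mathscr L^N$ with no common zero on $X$.  Then
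$\Nevbir(\mathscr L,D)\le(\kappa+1)/\mu$.
\end{proposition}

\begin{proof}
Finitely many of the open sets, say $U_1,\dots,U_\ell$, cover $Y$.  Let
$\mathcal B_1,\dots,\mathcal B_\ell$ be the corresponding sets of sections.
Fix $0<\theta<1$.  Take $m$ so large that $V=H^0(X,\mathscr L^{mN})$ has
dimension greater than $1$, and that Lemma \ref{basis}, with
$\mathscr M=\mathscr L^N$, gives a basis $\mathcal C_i$ of $V$ for every
$\mathcal B_i$.  On $U_i$ we have
\[
  \phi^{*}(\mathcal C_i)
  \ge\theta\,\frac{m\dim V}{\kappa+1}\,\phi^{*}(\mathcal B_i)
  \ge\nu\,mN\phi^{*}D\;,
  \qquad\text{where}\quad\nu=\frac{\theta\mu\dim V}{\kappa+1}\;.
\]
Thus the triple $(mN,V,\nu)$ is admissible, and
\[
  \Nevbir(\mathscr L,D)\le\frac{\dim V}{\nu}=\frac{\kappa+1}{\theta\mu}\;.
\]
Now let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Here $\kappa=n$, so Proposition \ref{compare} gives
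$\Nevbir(\mathscr L,D)\le(n+1)/\mu$ for every admissible pair $(N,\mu)$.  Take
the infimum.
\end{proof}

\section{Line sheaves that are not big}\label{nonbig}

In this section we prove Theorem \ref{general}.  To apply
Proposition \ref{compare}, we replace $n+1$ sections by $\kappa+1$ linear
combinations of them.  This replacement technique is due to Quang
\cite[Lemma~3.1]{Quang}; we include a proof of the form needed here.

\begin{lemma}\label{replace}
Assume that $k$ is infinite.  Let $\mathscr M$ be a line sheaf of Iitaka
dimension $\kappa\ge1$ on a complete variety $X$, and let $s_0,\dots,s_n$ be
nonzero global sections with no common zero.  Then there are sections
$t_0,\dots,t_\kappa$ with no common zero such that $t_0=s_0$ and, for
$1\le j\le\kappa$, the section $t_j$ is a $k$-linear combination of
$s_0,\dots,s_{n-\kappa+j}$.
\end{lemma}

\begin{proof}
Regard the $s_i$ as the coordinates of $\PP^n$.  The image $Z$ of $X$ in
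$\PP^n$ is irreducible of dimension $\kappa$.  We choose the $t_j$ inductively
so that
\[
  Z_j=Z\cap\{t_0=\dots=t_j=0\}
\]
has dimension at most $\kappa-j-1$, where $\dim\emptyset=-1$.  For $j=0$ this
holds because $s_0\ne0$.  For $1\le j\le\kappa$, the coordinates
$s_0,\dots,s_{n-\kappa+j}$ cut out a linear space of dimension $\kappa-j-1$, so
they cannot all vanish on a component of $Z_{j-1}$ of dimension $\kappa-j$.
Since $k$ is infinite, some linear combination $t_j$ of them vanishes
identically on none of these finitely many components.  This completes the
induction, and $Z_\kappa=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $(N,\mu)$ be an admissible pair.  Choose a model $\phi\colon Y\to X$, a
finite open cover $\{U_i\}$, and sets $\mathcal B_i$ as in
Definition \ref{def_ef}.  The ratio of two distinct elements of $\mathcal B_i$
does not lie in $k$, and is therefore transcendental over $k$ because $X$ is
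geometrically integral.  Hence $1\le\kappa\le n$.  Put $\delta=n-\kappa$.

The ratios $s/s'$, for all $i$ and all $s,s'\in\mathcal B_i$, define a rational
map from $Y$ to a product of projective lines.  Replace $Y$ by the closure of
its graph, and the $U_i$ by their preimages.  Now, near each point of $Y$,
either $s/s'$ or $s'/s$ is regular.  After passing to a finite refinement of
the cover, we may therefore list each $\mathcal B_i$ as $s_0,\dots,s_n$ in such
a way that
\[
  \phi^{*}(s_0)\ge\dots\ge\phi^{*}(s_n)
  \qquad\text{as Cartier divisors on $U_i$.}
\]
Take $t_0,\dots,t_\kappa$ from Lemma \ref{replace}; they are nonzero by
Lemma \ref{basis}.  For $j\ge1$ the function $t_j/s_{\delta+j}$ is regular on
$U_i$.  Hence, on $U_i$,
\[
  (\delta+1)\sum_{j=0}^\kappa\phi^{*}(t_j)
  \ge(\delta+1)\phi^{*}(s_0)+\sum_{j=1}^\kappa\phi^{*}(s_{\delta+j})
  \ge\phi^{*}(\mathcal B_i)\ge\mu N\phi^{*}D\;.
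\]
Proposition \ref{compare}, with $\mu/(\delta+1)$ in place of $\mu$, gives
$\Nevbir(\mathscr L,D)\le(\kappa+1)(\delta+1)/\mu$.  Taking the infimum over
$(N,\mu)$ proves \eqref{general_ineq}.
\end{proof}

\section{An extremal example}\label{example}

This section shows that equality can occur in \eqref{general_ineq}.

Fix an infinite field $k$ and integers $1\le\kappa\le n$, and put
$\delta=n-\kappa$.  Let $X_0=\PP^\kappa\times\PP^\delta$, with coordinates
$x_0,\dots,x_\kappa$ on the first factor.  The ratios $x_i/x_j$ define a
rational map from $X_0$ to a product of projective lines; let $X$ be the
closure of its graph.  It is a geometrically integral projective variety of
dimension $n$.

Let $\mathscr L$ be the pull-back of $\mathscr O_{\PP^\kappa}(1)$ to $X$, which
has Iitaka dimension $\kappa$.  Since $X\to X_0$ is proper and birational and
$X_0$ is normal, $H^0(X,\mathscr L^N)$ is the space of forms of degree $N$ in
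$x_0,\dots,x_\kappa$.  Locally on $X$, the Cartier divisors
$(x_0),\dots,(x_\kappa)$ are totally ordered.  Let $D$ be the effective Cartier
divisor that is locally the largest of them.  (This is their least upper bound
in the sense of \cite{RV1}.)

\begin{proposition}\label{sharp}
For these $X$, $\mathscr L$, and $D$,
\[
  \Nevbir(\mathscr L,D)=\kappa+1
  \qquad\text{and}\qquad
  \NevEF(\mathscr L,D)=\frac{n+1}{n-\kappa+1}\;.
\]
\end{proposition}

\begin{proof}
In view of \eqref{general_ineq}, it is enough to show that
$\NevEF(\mathscr L,D)\le(n+1)/(\delta+1)$ and
$\Nevbir(\mathscr L,D)\ge\kappa+1$.

Let $N>\delta$.  Near a given point of $X$ we may renumber the coordinates so
that $D=(x_0)$.  The set
\[
  \mathcal B=\{x_0^N,\ x_0^{N-1}x_1,\ \dots,\ x_0^{N-\delta}x_1^\delta\}
    \cup\{x_1^N,\dots,x_\kappa^N\}
\]
consists of $n+1$ distinct monomials with no common zero, and
$(\mathcal B)\ge(\delta+1)(N-\delta)D$ near the point.  So $(N,\mu)$ is
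admissible for $\mu=(\delta+1)(1-\delta/N)$.  Letting $N\to\infty$ gives the
first bound.

Next let $(N,V,\mu)$ be an admissible triple with model $Y$, and put
$w=\dim V$.  Write $\ord_i s$ for the exponent of the largest power of $x_i$
dividing a form $s$.  The map $Y\to X_0$ is an isomorphism over the generic
point of $\{x_i=0\}$, and $D\ge(x_i)$.  Applying \eqref{growth} at that point,
we find a basis $\mathcal B_i$ of $V$ with
\[
  \sum_{s\in\mathcal B_i}\ord_i s\ge\mu N\qquad(0\le i\le\kappa)\;.
\]
Expand a generator of the line $\bigwedge^wV$ in exterior products of
monomials, and fix a term $M_1\wedge\dots\wedge M_w$ with nonzero coefficient.
For each $i$, the exterior product of the elements of $\mathcal B_i$ generates
the same line.  So these elements can be ordered in such a way that $M_j$
occurs in the $j$th one, for all $j$.  It follows that
$\ord_i(M_1\dotsm M_w)\ge\mu N$ for every $i$.  The monomial $M_1\dotsm M_w$
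has degree $wN$, so summing over $i$ gives $wN\ge(\kappa+1)\mu N$.  This is the
second bound.
\end{proof}

\begin{remark}\label{counterexample}
For $\kappa=1$ and $n=2$ we have $X=\PP^1\times\PP^1$ and $D=(x_0)+(x_1)$,
which is the counterexample from the introduction.  The argument of \cite{RV2}
fails for it in the proof of Proposition 3.12 there.  At that step, a basis
with $\dim X+1$ elements is listed as though it had $\dim\Phi(X)+1$ elements,
where $\Phi$ is the morphism defined by all the chosen sections.  The two
numbers agree only when $\mathscr L$ is big.

The same example shows that the diophantine consequence
\cite[Thm.~1.3]{RV2} can fail when $D$ is not big.  Indeed
$\mathscr O(D)=\mathscr L^2$, so taking $N$ even above gives
$\NevEF(\mathscr O(D),D)\le3/4$.  But for $k=\mathbb Q$ and $S=\{2,\infty\}$,
the rational points $x=([1:2^a],y)$ with $a\ge a_0$ are Zariski dense for every
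$a_0>0$, and both $m_S(x,D)$ and $h_D(x)$ equal $2a\log2+O(1)$ at these points.
\end{remark}

\end{document}
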